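# Acyclic Subgraphs Above a Spanning Tree in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weighted Maximum Acyclic Subgraph problem (MAS) asks for a heaviest edge set of a digraph that contains no directed cycle. The weight of a maximum spanning tree (MaxST) of the underlying graph is a lower bound on the optimum. Khargeliia and Sagunov studied the problem of exceeding this bound by $k$. They solved it in time $2^{k^{O(1)}}\cdot|\mathcal I|^{O(1)}$ for integer weights and in time $n^{k^{O(1)}}\cdot|\mathcal I|^{O(1)}$ for rational weights at least $1$. They asked whether the rational case is fixed-parameter tractable.

We give a deterministic algorithm that solves both cases in time $2^{O(k)}\cdot|\mathcal I|^{O(1)}$. Under the Exponential Time Hypothesis, the exponent is optimal up to a constant factor, even for unit weights.

## 1 Introduction

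An instance of MAS is an edge-weighted digraph $G$, and the goal is to keep as much weight as possible without keeping a directed cycle. The deleted edges form a feedback arc set, so the problem is NP-hard [Kar72].

Several lower bounds on the optimum are easy to attain, and it is natural to ask how hard it is to exceed them by $k$. Gutin, Kim, Szeider and Yeo [GKSY11] proved fixed-parameter tractability above half of the total weight, for integer weights. For unweighted oriented graphs, the same holds above the Poljak–Turzík bound [CGJ12, MPSS14], where Etscheid and Mnich [EM18] obtained single-exponential time.

Khargeliia and Sagunov [KS26] introduced the spanning tree guarantee, which is the stronger one when the weight is concentrated on a sparse subgraph.

> **MAS/MaxST**
>
> *Input:* A weakly connected $n$-vertex digraph $G$ with edge weights $w$, and an integer $k\ge0$.
>
> *Task:* Find an acyclic subgraph of weight at least $w(\mathrm{MaxST}(G,w))+k$, or report that there is none.

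For weights in $\mathbb Z_{\ge1}$, their proof gives running time $2^{O(k^8\log k)}\cdot|\mathcal I|^{O(1)}$, where $|\mathcal I|$ is the input size. For weights in $\mathbb Q_{\ge1}$, it gives $n^{O(k^4)}\cdot|\mathcal I|^{O(1)}$. Their first open question is whether the rational case is W[1]-hard or fixed-parameter tractable. They also observe that with arbitrary positive rational weights the problem is NP-hard already for $k=1$. We know of no later improvement of either bound.

**Our contribution.** We answer this question and improve both bounds with one algorithm.

**Theorem 1.** *MAS/MaxST$(\mathbb Q_{\ge1})$ can be solved deterministically in time $2^{O(k)}\cdot|\mathcal I|^{O(1)}$ and polynomial space. The same holds with any given spanning tree $T$ in place of the MaxST, if all weights are nonnegative rationals and all edges outside $T$ weigh at least $1$.*

A standard reduction shows that the dependence on $k$ cannot be improved.

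**Theorem 2.** *Unless the Exponential Time Hypothesis (ETH) fails, MAS/MaxST has no $2^{o(k)}\cdot|\mathcal I|^{O(1)}$-time algorithm, even for unit weights.*

With rational weights, an optimal solution may have to delete arbitrarily many tree edges, so we do not try to enumerate them. By LP duality, the deleted set meets all but $O(k)$ directed fundamental cycles of $T$ exactly once. Once enough of the exceptions are known, a totally unimodular linear program finds an optimal solution.

The main difficulty is to locate these exceptions with $O(k)$ guessed bits in total. A shortest-path search locates some of them, and the rest are found at scales $L=2,4,8,\dots$. Only $O(k/L)$ of them are still missing when we reach scale $L$, and $O((k/L)\log L)$ bits suffice for that scale. These costs sum to $O(k)$.

**Related work.** From [KS26] we take the division into allowed and blocked edges, the structure of tree cuts, and the bound on the weight of allowed edges. The idea of bounding the blocked edges shared by several deleted tree edges also appears there (Lemma 8).

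Measuring a solution against an LP optimum is familiar from [CPPW13, LNRRS14]. Our Lemma 12 uses Baker's shifting technique [Bak94]. Lemma 14 adapts the classical fact that an acyclic orientation is determined by its outdegrees.

The integer algorithm of [KS26] calls the flow-augmentation algorithm for weighted feedback arc set [KKPW22]. Ours needs only linear programming and shortest paths.

**Organization of the paper.** Section 2 fixes notation and standard tools. Section 3 classifies the edges and cuts the relevant part of $T$ into $O(k)$ segments. Section 4 reduces the problem to finding a suitable vector of lengths. Section 5 finds this vector and proves Theorem 1. Section 6 proves Theorem 2.

## 2 Preliminaries

**Notation.** Digraphs have no loops. Paths and cycles are directed and simple unless stated otherwise, while walks may repeat vertices and edges. We identify subgraphs with their edge sets and extend functions on edges additively to sets. The bracket $[\cdot]$ is $1$ if the condition in it holds and $0$ otherwise. A set $X$ is a *feedback set* if $G-X$ is acyclic.

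For a spanning tree $T$, let $T[s,t]$ be the undirected tree path from $s$ to $t$. Its edges are *forward* or *backward*, and they form the sets $T^+[s,t]$ and $T^-[s,t]$.

**Oriented trees and linear programs.** We use two known results.

**Proposition 1** ([TM77]; for the algorithm see [AS26, Corollary 6.3]). *For an oriented tree one can compute three topological orders in polynomial time with the following property. If there is no path from $v$ to $u$, then $u$ precedes $v$ in at least one of the orders.*

**Proposition 2** ([Sch86, Chapter 19]). *The incidence matrix of a digraph is totally unimodular, and so is the incidence matrix of edges versus directed paths of an oriented tree. Total unimodularity is preserved by transposing, negating or repeating rows, and appending unit rows or columns. A feasible and bounded linear program with a totally unimodular matrix and an integral right-hand side has an integral optimal solution, computable in polynomial time.*

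**Guessing.** Our algorithm guesses information about a fixed optimal solution, sometimes by asking yes/no questions. It is made deterministic by trying all possibilities, and we describe the branch in which every guess is correct.

A procedure that asks at most $q$ questions and gets at most $\nu$ positive answers has at most $\binom{q+\nu}{\nu}$ runs. The same number bounds the vectors in $\mathbb Z_{\ge0}^q$ with sum at most $\nu$. It is at most $2^{q+\nu}$, and at most $(e(q+\nu)/\nu)^\nu$ for $\nu\ge1$.

## 3 Classification of edges and segments

Fix $G$, $w$, $T$ as in the second sentence of Theorem 1, and let $k\ge1$. A *solution* is an acyclic subgraph of weight at least $w(T)+k$.

### 3.1 Allowed and blocked edges

Following [KS26], a non-tree edge $uv$ is *blocked* if $T$ has a path from $v$ to $u$, and *allowed* otherwise. Let $B$ and $A$ be the sets of blocked and allowed edges. For $b\in B$, let $P_b$ be its tree path and let $C_b=P_b+b$. For $e\in T$, put $\mathrm{Inv}(e)=\{b\in B: e\in P_b\}$.

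Deleting $e\in T$ splits the vertices into the side of its tail and the side of its head. In $T+B$, the only edge from the first side to the second is $e$, and the edges going back are exactly those of $\mathrm{Inv}(e)$. Counting crossings shows that every $s$–$t$ path $P$ in $T+B$ satisfies

$$[e\in P]-|P\cap \mathrm{Inv}(e)|=[e\in T^+[s,t]]-[e\in T^-[s,t]].\tag{1}$$

**Lemma 1.** *Let $P$ be an $s$–$t$ path in $T+B$.*

- *(a) The only cycles of $T+B$ are the cycles $C_b$.*
- *(b) $T^+[s,t]\subseteq P$.*
- *(c) Each $e\in T^-[s,t]$ lies on $P_b$ for some $b\in P$. If $e\notin P$, this $b$ is unique.*
- *(d) For each blocked $b\in P$, the set $C_b\setminus P$ is a nonempty subset of $T^-[s,t]$.*

*Proof.* A cycle of $T+B$ contains some $b\in B$. It crosses the cut of every $e\in P_b$, so it contains $e$. This gives (a). Parts (b) and (c) follow directly from (1). For (d), a path cannot contain $C_b$, and for $e\in C_b\setminus P$ the left side of (1) is negative. ∎

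### 3.2 Regular and special edges

The next lemma disposes of the instances that have an easy solution. Its first step is [KS26, Lemma 2].

**Lemma 2.** *In polynomial time we can either find a solution, or establish $w(A)<3k$ and compute numbers $f_b\in[0,w(b)]$, for $b\in B$, such that*

- *$f(\mathrm{Inv}(e))\le w(e)$ for every $e\in T$, and*
- *the residuals $r_b=w(b)-f_b$ satisfy $r(B)<k$.*

*Proof.* Every allowed edge agrees with one of the three orders of Proposition 1. So one order keeps $T$ and at least a third of $w(A)$. This is a solution if $w(A)\ge3k$.

Now minimize $\sum_{e\in T\cup B}w(e)x_e$ subject to $x\ge0$ and $x(C_b)\ge1$ for all $b\in B$. Let $f$ be an optimal dual solution. It satisfies the required capacity constraints. By Proposition 2 we can find a set of weight $f(B)$ that meets every $C_b$. Removing it from $T+B$ leaves an acyclic graph of weight $w(T)+r(B)$, which is a solution if $r(B)\ge k$. ∎

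Assume the second outcome. A blocked edge $b$ is *regular* if $r_b\le f_b$, which implies $f_b\ge1/2$. All other non-tree edges are *special*. Denote these sets by $B_0$ and $\Sigma$.

Put $G_0=T+B_0$ and $I(e)=\mathrm{Inv}(e)\cap B_0$. For $X\subseteq T$, put $I(X)=\bigcup_{e\in X}I(e)$. By Lemma 2,

$$w(I(e))-w(e)\le r(I(e))\qquad\text{for every }e\in T.\tag{2}$$

Until Section 5.5 we assume that a solution exists, and we fix a minimum-weight feedback set $F$. Put

$$S=F\cap T,\qquad h_b=|F\cap C_b|\ge1 .$$

**Lemma 3.** *The following hold.*

- *(a) $1\le|\Sigma|<5k$.*
- *(b) $\sum_{b\in B_0}(h_b-1)<6k$.*
- *(c) $w(\Sigma)+\sum_{b\in B_0}r_bh_b<8k$.*

*Proof.* We have $\sum_{b\in B}f_bh_b\le w(F)\le w(A)+w(B)-k$. Therefore

$$0\le\sum_{b\in B}f_b(h_b-1)\le w(A)+r(B)-k<w(A)<3k .$$

This gives (b) and $A\ne\emptyset$. A special blocked edge has $w(b)<2r_b$, so $|\Sigma|\le w(\Sigma)\le w(A)+2r(B\setminus B_0)<5k$. Finally, $r_bh_b\le r_b+f_b(h_b-1)$ for regular $b$. Hence the expression in (c) is less than $w(A)+2r(B)+3k<8k$. ∎

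### 3.3 Nodes and segments

A tree edge $e$ is *rich* if $r(I(e))>1/4$, and *poor* otherwise. A vertex of a subtree $K\subseteq T$ is *turning* if it has degree two in $K$ and is a source or a sink of $K$.

**Lemma 4.** *In polynomial time we can find a subtree $K\subseteq T$ and a set $N\subseteq V(K)$ of $O(k)$ vertices, called nodes, with the following properties.*

- *(a) $N$ contains the ends of all special edges and all vertices whose degree in $K$ is not two. Thus $N$ cuts $K$ into $|N|-1$ undirected paths, called segments.*
- *(b) Every rich edge lies in a segment that is contained in $P_b$ for some regular $b$.*
- *(c) Every segment is a directed path or has turning vertices at both ends.*

*Proof.* Giving each path $P_b$, $b\in B_0$, the value $4r_b$ yields a fractional cover of the rich edges of total value less than $4k$. By Proposition 2 we can find fewer than $4k$ such paths that cover all rich edges.

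Mark the ends of these paths and of the special edges. Let $K$ be the minimal subtree containing the marked vertices, and mark its vertices of degree at least three. The marks cut $K$ into $O(k)$ undirected paths. On each of them, mark the first and the last internal turning vertex, if there are any. Let $N$ be the set of all marked vertices. ∎

If a cycle of $G$ contains a special edge, then its special edges cut it into paths of $G_0$, possibly trivial, that join nodes. We call these paths its *stretches*. For nodes $s$ and $t$, the path $T[s,t]$ is a union of segments.

Let $d(p,q)\in\mathbb Z_{\ge0}\cup\{\infty\}$ be the least number of regular edges on a $p$–$q$ path in $G_0$. The *potential* $\pi_X:V(G)\to\mathbb Z$ of an edge set $X$ is defined, up to an additive constant, by

$$\pi_X(u)-\pi_X(v)=[uv\in X]\qquad\text{for every }uv\in T .$$

For a blocked edge $b=uv$ this gives $\pi_X(v)-\pi_X(u)=|X\cap P_b|$. We write $\pi=\pi_F$.

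The potential can certify that a segment cannot be crossed.

**Lemma 5.** *Let $X$ meet $C_b$ for every regular $b$, and let $P$ be a path in $G_0-X$ from a node $s$ to a node $t$. If $T[s,t]$ traverses a segment $Q$ from its end $p$ to its end $q$, then $\pi_X(q)-\pi_X(p)\ge d(p,q)-2$.*

*Proof.* By Lemma 1(b), the forward edges of $Q$ avoid $X$. So $\pi_X(q)-\pi_X(p)$ is the number of backward edges of $Q$ in $X$.

By Lemma 1(c), we can choose an inclusion-minimal set $J\subseteq P\cap B_0$ whose paths $P_b$ cover the backward edges of $Q$. Then $d(p,q)\le|J|$. Indeed, walk along $Q$ from $p$. Whenever the next edge is backward, take $b\in J$ covering it and go around $C_b$ to the vertex of $P_b\cap Q$ nearest to $q$.

By minimality, at most one of these paths contains the first edge of $Q$, and at most one contains the last. Every other $b\in J$ has $P_b\cap T[s,t]\subseteq Q$. For such $b$, the set $X$ contains an edge of $C_b$. This edge is not on $P$, so by Lemma 1(d) it is a backward edge of $Q$. By Lemma 1(c), different edges $b$ give different edges of $X$. Hence $X$ contains at least $|J|-2$ backward edges of $Q$. ∎

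For a segment $Q$, put

$$\varepsilon_Q=\sum_{b\in B_0}\max\{0,\,|S\cap Q\cap P_b|-1\}.$$

Lemma 3(b) gives $\sum_Q\varepsilon_Q<6k$.

Call $Q$ *noisy* if there is a regular $b$ with $h_b\ge2$ such that $P_b$ has an edge in $Q$ and contains no node. The optimality of $F$ makes noisy segments simple.

**Lemma 6.** *A noisy segment $Q$ is a directed path, and $|S\cap Q|\le1+\varepsilon_Q$.*

*Proof.* It suffices to show that $Q$ is directed and that $S\cap Q$ lies on the tree path of a single regular edge. If $Q$ has a rich edge, this follows from Lemma 4(b).

Otherwise, let $b$ witness that $Q$ is noisy. Then $P_b\cap K\subseteq Q$, so all edges of $P_b\cup Q$ are poor. Call an edge of $Q$ *opposite* if it points against the edges of $P_b\cap Q$. Put $X=S\cap P_b$. If this set meets $Q$ and $S$ contains an opposite edge, add one such edge to $X$. Let

$$F'=(F\setminus X)\cup I(X).$$

The edge $b$ is counted $|S\cap P_b|$ times in $\sum_{e\in X}w(I(e))$, but it is newly deleted only if $b\notin F$. It is therefore overcounted $h_b-1$ times. By (2),

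$$w(F')-w(F)\le\frac{|X|}{4}-(h_b-1)w(b)\le\frac{h_b+1}{4}-(h_b-1)<0 .$$

So $G-F'$ has a cycle, and this cycle uses some $e\in X$. The set $F'$ still meets $C_{b'}$ for every regular $b'$, so the cycle contains a special edge. Let $P$ be its stretch through $e$, going from $s$ to $t$.

Since $P$ avoids $I(X)$, equation (1) gives $e\in T^+[s,t]$ and $X\cap T^-[s,t]=\emptyset$. Hence $e\in Q\subseteq T[s,t]$, and all edges of $X\cap Q$ point the same way. It follows that no edge was added to $X$ and that $S$ contains no opposite edge. The other edges of $Q$ are forward, so they lie on $P$ and avoid $F'$. Thus $S\cap Q\subseteq P_b$.

Suppose that $Q$ has an opposite edge. It is backward, so it lies on $P_{b'}$ for some $b'\in P$. By Lemma 4(c), the directed path $P_{b'}\cap K$ stays inside $Q$. By Lemma 1(d), an edge of $F'$ on $C_{b'}$ is then an opposite edge of $Q$. Being a tree edge of $F'$, it belongs to $S$, a contradiction. ∎

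## 4 Reducing to length vectors

### 4.1 Guessing the profile

A segment $Q$ is *shut* if

$$\pi(q)-\pi(p)\le d(p,q)-5-\varepsilon_Q\tag{3}$$

holds for both orderings $(p,q)$ of its ends. Otherwise it is *open*.

No path $P_b$ with $b\in B_0$ contains a shut segment. If it did, we would have $d(p,q)+d(q,p)\le1$, contradicting the sum of the two inequalities (3).

Let $K^\circ$ be the forest formed by the nodes and the open segments. By Lemma 4(b), all tree edges outside $K^\circ$ are poor. Root every component of $K^\circ$ at a node. For $v\in V(K^\circ)$, let $\sigma(v)$ be $\pi(v)$ minus the value of $\pi$ at the root of its component.

The *profile* consists of the set $F\cap\Sigma$, the set of shut segments, the set of noisy segments, and the values of $\sigma$ on the nodes.

**Lemma 7.** *The profile can be guessed among $2^{O(k)}$ possibilities.*

*Proof.* The three sets are subsets of ground sets of size $O(k)$. For an open segment $Q$, order its ends so that (3) fails. Then $d(p,q)$ is finite.

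Take a $p$–$q$ path of $G_0$ with $d(p,q)$ regular edges. By Lemma 1(c), their tree paths cover the backward edges of $Q$. So at most $d(p,q)+\varepsilon_Q$ backward edges of $Q$ lie in $S$, and

$$-4-\varepsilon_Q\le\pi(q)-\pi(p)-d(p,q)\le\varepsilon_Q .$$

We guess the ordering and this offset for each open segment. The absolute values of the offsets sum to $O(k)$, and the offsets determine $\sigma$ on $N$. ∎

### 4.2 The skeleton

For regular $b$, put $\bar P_b=P_b\cap K^\circ$. Since $P_b$ contains no whole shut segment, $\bar P_b$ is a subpath of $P_b$ or is empty.

The *skeleton* $H$ is obtained from $K^\circ$ as follows. Whenever $\bar P_b$ has an edge, add an *arc* $\bar b$ from its last vertex to its first. We reserve the word "arc" for these added edges. We have

$$\sigma(u)-\sigma(v)=[uv\in S]\ \text{ for }uv\in K^\circ,\qquad \sigma(v)-\sigma(u)=|S\cap\bar P_b|\le h_b\ \text{ for }\bar b=uv.\tag{4}$$

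Let $H^+$ be $H$ together with the edges of $\Sigma\setminus F$. Once the profile is known, the algorithm knows $H$ and $H^+$.

A *length vector* is an integer vector $(\ell_b)_{b\in B_0}$ with $1\le\ell_b\le h_b$. It gives length $\ell_b$ to the arc $\bar b$. Tree edges have length $0$, and a special edge $uv$ has length $\sigma(v)-\sigma(u)$. We write $d_\ell$ for distances in $H$.

A nontrivial closed walk of $H^+$ is *bad* if its length is at most $0$. A bad walk contains a special edge, so it is cut into stretches in the same way as a cycle. Its length equals

$$\sum_{\text{stretches }P\text{ from }s\text{ to }t}\bigl(\ell(P)-(\sigma(t)-\sigma(s))\bigr).\tag{5}$$

**Definition 1 (Valid vectors).** A length vector is *valid* if it has no bad walk. It is *$L$-valid* if it has no bad walk in which every stretch has length less than $L$.

**Definition 2 (Admissible sets).** An edge set $X$ is *$\ell$-admissible* if

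- (A1) every regular $b$ satisfies $b\in X$ or $|X\cap P_b|\ge\ell_b$;
- (A2) $\pi_X(q)-\pi_X(p)\le d(p,q)-3$ for both orderings of the ends of every shut segment;
- (A3) $F\cap\Sigma\subseteq X$.

The cycles that survive an admissible set can be traced in the skeleton.

**Lemma 8.** *Let $X$ be $\ell$-admissible and let $C$ be a cycle of $G-X$. Then $C$ contains a special edge. For each stretch of $C$, from $s$ to $t$, there is an $s$–$t$ walk in $H$ such that*

- *its tree edges avoid $X$, and*
- *each of its arcs $\bar b$ satisfies $b\notin X$ and $|X\cap\bar P_b|\ge\ell_b$.*

*In particular, this walk has length at most $\pi_X(t)-\pi_X(s)$.*

*Proof.* By (A1), $X$ meets every cycle of $G_0$, so $C$ contains a special edge. Let $P$ be a stretch from $s$ to $t$. By Lemma 5 and (A2), $T[s,t]$ lies in one component of $K^\circ$.

Map each vertex of $P$ to the vertex of this component nearest to it in $T$. Tree edges outside the component collapse to vertices. For a regular $b\in P$, Lemma 1(d) shows that $P_b$ has an edge in the component, so $b$ maps to $\bar b$. The same lemma gives $X\cap P_b\subseteq T[s,t]\subseteq K^\circ$. Since $b\notin X$, condition (A1) gives $|X\cap\bar P_b|\ge\ell_b$.

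Along the resulting walk, $\pi_X$ is constant on tree edges and rises by at least $\ell_b$ on $\bar b$. ∎

### 4.3 Solution when a valid vector is known

**Lemma 9.** *Given the profile and a valid length vector $\ell$, we can find a minimum-weight feedback set in polynomial time.*

*Proof.* Use variables $\varphi_v$ for $v\in V(G)$ and $x_b\ge0$ for $b\in B_0$. Minimize

$$\sum_{uv\in T}w(uv)(\varphi_u-\varphi_v)+\sum_{b\in B_0}w(b)x_b$$

subject to the following constraints:

- $0\le\varphi_u-\varphi_v\le1$ for $uv\in T$;
- $x_b+\varphi_v-\varphi_u\ge\ell_b$ for $b=uv\in B_0$;
- $\varphi_q-\varphi_p=\sigma(q)-\sigma(p)$ for the ends of every open segment;
- $\varphi_q-\varphi_p\le d(p,q)-3$ for the ends of every shut segment, in both orders.

The matrix is totally unimodular by Proposition 2. Since $\ell\le h$, the point $\varphi=\pi$, $x_b=[b\in F]$ is feasible, and its value is $w(F\setminus\Sigma)$.

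Take an integral optimal solution. Let $X$ consist of the tree edges $uv$ with $\varphi_u-\varphi_v=1$, the regular edges with $x_b\ge1$, and $F\cap\Sigma$. Then $w(X)\le w(F)$, the set $X$ is $\ell$-admissible, and $\pi_X=\varphi$.

If $G-X$ had a cycle, Lemma 8 would turn it into a closed walk of $H^+$ with every term of (5) nonpositive. This contradicts validity. ∎

## 5 Finding a valid length vector

### 5.1 Searching from the nodes

Our first goal is a vector under which no walk to or from a node is shorter than the rise of $\sigma$ along it.

**Lemma 10.** *We can guess, among $2^{O(k)}$ possibilities, a length vector $\ell^0$ such that every node $s$ and every $v\in V(H)$ satisfy*

$$\sigma(v)-\sigma(s)\le d_{\ell^0}(s,v)\qquad\text{and}\qquad\sigma(s)-\sigma(v)\le d_{\ell^0}(v,s).$$

*Proof.* Start with $\ell_b=1$ for all $b$. We describe a procedure that increases $\ell$ until the first inequality holds. The second is then obtained by running the same procedure with all edges reversed and $\sigma$ negated. Increasing $\ell$ preserves the first inequality.

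The procedure is a variant of Dijkstra's algorithm. It maintains a function $\beta\ge\sigma$ on $V(H)$ that does not increase along tree edges. Initially, $\beta(v)$ is the minimum of $\sigma(s)$ over the nodes $s$ with a path to $v$ in $K^\circ$, or $\infty$ if there is no such node. Values of $\beta$ only decrease, so $\beta=\sigma$ on nodes throughout.

An arc $\bar b=uv$ is *violated* if $\beta(v)>\beta(u)+\ell_b$. Its *key* is the pair $(\beta(u)+\ell_b,\,v)$. Keys are compared lexicographically, using a fixed topological order of $K^\circ$ for the second entry. While there is a violated arc, take one with the smallest key $(j,v)$ and do the following.

1. If $P_b$ contains a node or $\bar P_b$ lies in a noisy segment, ask whether $h_b>\ell_b$. If so, increase $\ell_b$ by one.
2. If the answer is negative or no question was asked, replace $\beta$ by $\min\{\beta,j\}$ on all vertices reachable from $v$ in $K^\circ$, including $v$. We call this a *lowering* with value $j$ and head $v$.

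At a lowering we have $h_b=\ell_b$. If no question was asked, this holds because $h_b=1$ by the definition of noisy segments. By (4), $\sigma(v)\le\sigma(u)+h_b\le j$, so $\beta\ge\sigma$ is preserved. When no arc is violated, $\sigma(v)\le\beta(v)\le\sigma(s)+d_\ell(s,v)$ for all nodes $s$ and all $v$, as required.

By Lemma 3(b), fewer than $6k$ answers are positive. It remains to bound the number of lowerings and the number of negative answers.

**Claim 1.** *No vertex is the head of two lowerings. Two lowerings with the same value never have their heads on a common directed path of $K^\circ$.*

*Proof of Claim 1.* The selected keys never decrease. Indeed, an increment raises a key. A lowering with value $j$ gives first entry at least $j+1$ to the arcs whose tails it affects, and it makes no other arc violated.

After a lowering with value $j$ and head $v$, we have $\beta(v)\le j$, so $v$ is never a head again. Of two heads with equal values on a common path, the upstream one is processed first. After that, the other arc cannot be violated with value $j$. ◇

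**Claim 2.** *There are $O(k)$ negative answers.*

*Proof of Claim 2.* Each negative answer is followed by a lowering, say for $\bar b=uv$ with value $j$. The head $v$ is not a node, so it is an internal vertex of an open segment $Q$. There are three cases.

*Case $\ell_b\ge2$.* There are fewer than $6k$ such arcs. By Claim 1, each is used in at most one lowering.

*Case $\ell_b=1$ and $P_b$ contains a node.* The path $\bar P_b$ runs from $v$ through an end $q$ of $Q$ to $u$. Hence

$$\sigma(q)\le\sigma(v)\le j=\beta(u)+1\le\sigma(q)+1 .$$

For fixed $Q$ and $q$, all such heads lie on one directed path. By Claim 1, this case occurs at most four times per segment.

*Case $Q$ is noisy.* By Lemma 6, $Q$ is a directed path, say from $p$ to $q$. Just before the lowering, $\sigma(q)\le j<\beta(v)\le\sigma(p)$. By Claim 1 and Lemma 6, this case occurs at most $|S\cap Q|\le1+\varepsilon_Q$ times for $Q$.

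Summing over the segments gives $O(k)$. ◇

So the procedure runs in polynomial time and asks $O(k)$ questions. ∎

Let $Y$ be the set of regular edges $b$ such that $\bar b$ exists, $h_b>\ell^0_b$, and $F$ meets $C_b\setminus\bar P_b$. Define the length vector $\ell^*$ by

$$\ell^*_b=\ell^0_b+[b\in Y].$$

By Lemma 3(b), $|Y|<6k$. The vector $\ell^*$ is the one we want to find.

**Lemma 11.** *The vector $\ell^*$ is valid.*

*Proof.* Suppose that there is a bad walk. By Lemma 10, every term of (5) is nonnegative already for $\ell^0$. Hence each stretch $P$, from $s$ to $t$, has $\ell^0(P)=\sigma(t)-\sigma(s)$ and uses no arc $\bar b$ with $b\in Y$.

Split $P$ at any vertex $v$. By Lemma 10, the two parts have lengths at least $\sigma(v)-\sigma(s)$ and $\sigma(t)-\sigma(v)$, so both bounds are tight. Thus $\sigma$ rises on every edge of $P$ by exactly its length.

By (4), the tree edges of $P$ avoid $F$, and its arcs satisfy $|S\cap\bar P_b|=\ell^0_b$. If $F$ met $C_b\setminus\bar P_b$ for such an arc, we would have $h_b>\ell^0_b$ and hence $b\in Y$. So we may replace each arc $\bar b$ by the path $C_b\setminus\bar P_b$ and obtain a nontrivial closed walk in $G-F$. This is a contradiction. ∎

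A *candidate* is a length vector $\ell$ with $\ell^0\le\ell\le\ell^*$. An edge $b$ is *missing* from $\ell$ if $\ell_b<\ell^*_b$.

### 5.2 Bounding the number of missing edges

Suppose that a candidate excludes the bad walks with short stretches. The remaining bad walks can then be destroyed at a small cost. Since $F$ is optimal, it cannot spend much more than this on missing edges.

**Lemma 12.** *An $L$-valid candidate $\ell$ has fewer than $11k/L$ missing edges.*

*Proof.* Let $D\subseteq Y$ be the set of missing edges. We first save weight on $D$ and then repair the cycles that this creates.

**Claim 3.** *There is an $\ell$-admissible set $F'$ with $F'\cap K^\circ=S\cap K^\circ$ and $w(F')\le w(F)-\frac34|D|$.*

*Proof of Claim 3.* For each $b\in D\setminus F$, choose an edge of $S$ on $P_b\setminus\bar P_b$. It exists because $b\in Y$. Let $X$ be the set of chosen edges. They lie outside $K^\circ$, so they are poor, and $|X|\le|D|$. For regular $b$, put

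$$x_b=[b\in F]+|X\cap P_b|-[b\in D]\ \ge0,$$

and let $F'=(S\setminus X)\cup\{b:x_b\ge1\}\cup(F\cap\Sigma)$. By (2),

$$w(F')-w(F)\le\sum_{e\in X}\bigl(w(I(e))-w(e)\bigr)-w(D)\le\frac{|D|}{4}-|D| .$$

Condition (A1) holds because $x_b+|F'\cap P_b|=h_b-[b\in D]\ge\ell_b$. Condition (A3) is clear.

For (A2), let $Q$ be a shut segment. Each edge of $X\cap Q$ lies on a path $P_b$ that also has an edge in $K^\circ$, so $P_b\cap Q$ contains an end of $Q$. Subpaths of $Q$ containing the same end are nested. Hence two paths $P_b$ cover $X\cap Q$, and $|X\cap Q|\le2+\varepsilon_Q$. Now (A2) follows from (3). ◇

For $i\in\{0,\dots,L-1\}$, define

$$S_i=\{uv\in S\cap K^\circ:\sigma(u)\equiv i \pmod L\},\qquad \Sigma_i=\{uv\in\Sigma:\sigma(v)\equiv i\pmod L\},$$

$$F_i=(F'\setminus S_i)\cup I(S_i)\cup\Sigma_i .$$

**Claim 4.** *Every $F_i$ is a feedback set.*

*Proof of Claim 4.* The set $F_i$ is $\ell$-admissible, since it agrees with $F'$ on shut segments and contains $I(S_i)$.

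Partition $\mathbb Z$ into *windows* of $L$ consecutive integers whose least elements are congruent to $i$ modulo $L$. The edges of $K^\circ$ whose ends have their $\sigma$-values in different windows are exactly those of $S_i$.

Suppose that $G-F_i$ has a cycle. Consider the $s$–$t$ walk that Lemma 8 gives for one of its stretches.

- An arc $\bar b=uv$ of the walk has $b\notin F_i$, so $\bar P_b$ avoids $S_i$. Thus $\sigma(u)$ and $\sigma(v)$ lie in the same window, and $\sigma(v)-\sigma(u)=|F_i\cap\bar P_b|\ge\ell_b$.
- A tree edge of the walk either preserves $\sigma$ or belongs to $S_i$. In the latter case it starts at the least value of a window.

The vertex $s$ is the head of a special edge outside $\Sigma_i$, so $\sigma(s)$ is not the least value of its window. By induction along the walk, $\sigma$ never decreases and never leaves this window, and no edge of $S_i$ is used.

So the walk has length at most $\sigma(t)-\sigma(s)<L$. By (5), these walks and the special edges of the cycle form a bad walk whose stretches are all shorter than $L$. This contradicts $L$-validity. ◇

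By the optimality of $F$ and (2),

$$w(F)\le w(F_i)\le w(F')+\sum_{e\in S_i}r(I(e))+w(\Sigma_i).$$

Summed over all $i$, the last two terms are at most $\sum_{b\in B_0}r_bh_b+w(\Sigma)$. This is less than $8k$ by Lemma 3(c). Averaging over $i$ and applying Claim 3 gives $\frac34|D|<8k/L$, so $|D|<11k/L$. ∎

### 5.3 Compressing short walks

To make a candidate $L$-valid, we first move all short walks between nodes into a graph with $O(kL^2)$ vertices.

Let $N\subseteq W\subseteq V(H)$, and call the elements of $W$ *points*. The digraph $H_W$ on $W$ has two kinds of edges:

- an edge $uv$ of length $0$ whenever $u\ne v$ and $K^\circ$ has a path from $u$ to $v$;
- for each $\bar P_b$ that contains at least two points, an arc of length $\ell_b$ from the last of these points to the first.

Every edge of $H_W$ expands to a walk in $H$ of the same length. Let $d_\ell^W$ denote distances in $H_W$. Let $H_W^+$ be $H_W$ together with the special edges of $H^+$.

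**Lemma 13.** *Suppose that we are given $L\ge2$ and a candidate with at most $\nu$ missing edges. By asking $O((kL+\nu)L)$ questions, at most $\nu$ of them answered positively, we can increase it to a candidate $\ell'$ and find a set $W$ of $O(kL^2)$ points with the following property. For every candidate $\ell\ge\ell'$ and all nodes $s,t$ with $d_\ell(s,t)<L$, we have $d^W_\ell(s,t)\le d_\ell(s,t)$.*

*Proof.* Start with $W=N$. For a node $s$, let $R_s$ be the undirected tree path from $s$ to the root of its component. Process each pair $(s,j)$ with $s\in N$ and $0\le j<L$ as follows.

Under the current lengths, let $z_{s,j}$ be the last vertex of $R_s$ at distance at most $j$ from $s$ in $H$. Take a shortest path from $s$ to $z_{s,j}$. It has fewer than $L$ arcs. For each of them in turn, ask whether it is missing. On a positive answer, increase its length by one and restart this pair. If all answers are negative, add $z_{s,j}$ and the ends of these arcs to $W$.

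Then do the same with all edges reversed, that is, with distances to $s$. There are at most $2|N|L+\nu$ attempts in total, which gives the bounds on the questions and on $|W|$. Let $\ell'$ be the final vector.

Fix a candidate $\ell\ge\ell'$. An arc that received a negative answer cannot become longer, and distances never decrease. Hence

$$d^W_\ell(s,z_{s,j})\le j,\qquad d_\ell(s,v)>j\ \text{ for every }v\text{ after }z_{s,j}\text{ on }R_s.\tag{6}$$

**Claim 5.** *In each of $H$ and $H_W$, if a vertex $a$ of the graph lies on $T[x,y]$, then the distances from $x$ to $a$ and from $a$ to $y$ are at most the distance from $x$ to $y$.*

*Proof of Claim 5.* We may assume $x\ne y$. Every $x$–$y$ walk has an edge $uv$ with $a\in T[u,v]$. If $uv$ has length $0$, then $u$ reaches $a$ and $a$ reaches $v$ at no cost. If $uv$ is an arc, then $v$ reaches $a$ and $a$ reaches $u$ at no cost. In both cases we obtain the required walks. ◇

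Let $P$ be a shortest $s$–$t$ path in $H$, of length less than $L$. Let $a$ be the lowest common ancestor of $s$ and $t$ in their component of $K^\circ$. It is a node, because it is $s$, $t$, the root, or a vertex of degree at least three.

If $P$ visits $a$, write $P=P_1P_2$, split at $a$, and put $J=\{a\}$. Otherwise $P$ has an arc $\bar b$ with $a\in\bar P_b$. Then write $P=P_1\,\bar b\,P_2$ and put $J=\bar P_b$. In both cases $P_1$ ends in $J$ and $P_2$ starts in $J$.

Let $j=\ell(P_1)$, and let $u$ be the vertex of $J$ nearest to $s$ in $T$. It lies on $T[s,a]\subseteq R_s$ and on the tree path from $s$ to the end of $P_1$. By Claim 5, $d_\ell(s,u)\le j$. By (6), $z_{s,j}$ does not precede $u$ on $R_s$.

So either $z_{s,j}\in T[u,a]\subseteq J$, or $a\in T[s,z_{s,j}]$. By (6) and Claim 5, in both cases some point of $J$ is at distance at most $\ell(P_1)$ from $s$ in $H_W$. Symmetrically, some point of $J$ is at distance at most $\ell(P_2)$ to $t$ in $H_W$.

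If $J=\{a\}$, these two points coincide. If $J=\bar P_b$, any point of $J$ reaches any other in $H_W$ at cost at most $\ell_b$. Thus $d^W_\ell(s,t)\le\ell(P)$. ∎

### 5.4 Recovering arcs from their degrees

The graph $H_W^+$ has few vertices but may have many arcs. Guessing the missing arcs directly, or guessing an order of the points, would be too expensive. We guess only degrees.

**Lemma 14.** *Suppose that we are given $W$ and a candidate $\ell'$ with at most $\nu$ missing edges. We can guess, among at most $\binom{|W|+\nu}{\nu}^2$ possibilities, a candidate $\ell\ge\ell'$ under which every cycle of $H_W^+$ has positive length.*

*Proof.* By Lemma 11, every cycle of $H_W^+$ has $\ell^*$-length at least $1$. Subtracting $1/(|W|+1)$ from the length of every edge therefore creates no negative cycle. So there is a function $\rho:W\to\mathbb R$ such that $\Delta(uv):=\rho(v)-\rho(u)$ is strictly less than the $\ell^*$-length of $uv$, for every edge $uv$ of $H_W^+$. After a small perturbation of $\rho$, no $\Delta(uv)$ is an integer.

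Identify each arc of $H_W$ with its regular edge, and let $D$ be the set of arcs $b$ with $\ell'_b<\Delta(b)$. All of them are missing. Hence $|D|\le\nu$, and $\ell_b=\ell'_b+[b\in D]$ defines a candidate. Under $\ell$, every edge is longer than its $\Delta$-value, so every cycle has positive length.

To find $D$, guess its indegree and outdegree at every point. Let $D'\ne D$ be another set of arcs with the same degrees. Then $\Delta(D')=\Delta(D)$, and therefore

$$\ell'(D')-\ell'(D)=\sum_{b\in D'\setminus D}\bigl(\ell'_b-\Delta(b)\bigr)+\sum_{b\in D\setminus D'}\bigl(\Delta(b)-\ell'_b\bigr)>0 .$$

So $D$ is the unique set of arcs of minimum $\ell'$-length with the guessed degrees. One minimum-cost flow computation finds it. ∎

### 5.5 Putting the algorithm together

**Theorem 1 (restated).** *Let $T$ be a spanning tree of $G$. If all weights are nonnegative rationals and all edges outside $T$ weigh at least $1$, then in time $2^{O(k)}\cdot|\mathcal I|^{O(1)}$ and polynomial space we can find an acyclic subgraph of weight at least $w(T)+k$, or report that there is none.*

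*Proof.* For $k=0$ we return $T$. Otherwise we proceed as follows.

1. Apply Lemma 2 and return the solution if it finds one. If $\Sigma=\emptyset$, reject, as Lemma 3(a) allows.
2. Compute $K$ and $N$ by Lemma 4, and guess the profile by Lemma 7.
3. Guess $\ell^0$ by Lemma 10 and put $\ell=\ell^0$.
4. For each $L=2,4,8,\dots$ with $L\le22k$, put $\nu_L=\lfloor22k/L\rfloor$. Update $\ell$ by Lemma 13 and then by Lemma 14, both with $\nu=\nu_L$.
5. Apply Lemma 9 to $\ell$. If the complement of the resulting set is a solution, return it.

We abandon a branch as soon as it exceeds one of the stated bounds or meets an infeasible subproblem. If no branch returns a solution, we reject.

**Correctness.** Only solutions are returned. Suppose that a solution exists and step 1 does not find one. Consider the branch in which all guesses agree with $F$.

We show that at most $\nu_L$ edges are missing before round $L$. For $L=2$ this holds because $|Y|<6k$.

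After round $L$, the candidate $\ell$ is $L$-valid. Indeed, Lemma 13 would turn a bad walk with stretches shorter than $L$ into a nontrivial closed walk of $H_W^+$ of nonpositive length, and Lemma 14 excludes such walks. By Lemma 12, fewer than $11k/L=22k/(2L)$ edges are now missing. This proves the bound for the next round.

In the last round $2L>22k$, so afterwards no edge is missing and $\ell=\ell^*$. By Lemmas 11 and 9, step 5 finds a minimum-weight feedback set. Its complement is a solution.

**Running time.** Each branch takes polynomial time, and depth-first enumeration of the branches takes polynomial space. Steps 2 and 3 create $2^{O(k)}$ branches.

In round $L$, both the number of questions and $|W|$ are $O(kL^2)$, while $11k/L\le\nu_L\le22k/L$. So the round multiplies the number of branches by at most

$$\binom{O(kL^2)+\nu_L}{\nu_L}^{3}\le\bigl(O(L^3)\bigr)^{3\nu_L}=2^{O(k\log L/L)} .$$

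Since $\sum_{i\ge1}i/2^i=2$, the product over all rounds $L=2^i$ is $2^{O(k)}$. ∎

## 6 A matching lower bound

*Proof of Theorem 2.* Under ETH, Vertex Cover on graphs with $n$ vertices and $m$ edges cannot be solved in time $2^{o(n+m)}$ [IPZ01]. We may assume that the graph is connected.

Apply Karp's reduction [Kar72]. Create an edge $v^-v^+$ for each vertex $v$, and edges $u^+v^-$ and $v^+u^-$ for each edge $uv$. The resulting digraph is weakly connected and has $2n$ vertices and $n+2m$ edges. Its minimum feedback set has the same size as a minimum vertex cover.

With unit weights, a vertex cover of size at most $c$ exists exactly when the spanning tree bound can be exceeded by

$$k=(n+2m-c)-(2n-1)\le2m .$$

If $k\le0$, the answer is yes. Otherwise, a $2^{o(k)}\cdot|\mathcal I|^{O(1)}$-time algorithm would solve Vertex Cover in time $2^{o(n+m)}$. ∎

## 7 Conclusion

Under ETH, the best possible dependence on $k$ for MAS/MaxST is $2^{\Theta(k)}$, for unit, integer and rational weights alike. We made no attempt to optimize the constant in the exponent, and it is large.

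**Open Question 1.** *Is there an algorithm with running time $c^k\cdot|\mathcal I|^{O(1)}$ for a small constant $c$, at least for integer weights?*

Our algorithm does not shrink the instance, because the final linear program runs on the whole graph. So it does not settle the following question from [KS26].

**Open Question 2.** *Does MAS/MaxST$(\mathbb Z_{\ge1})$ have a polynomial kernel?*

## References

- **[AS26]** Abram and Segovia. Dimension of unicycle posets. Preprint, 2026.
- **[Bak94]** B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41, 1994.
- **[CGJ12]** R. Crowston, G. Gutin, M. Jones. Directed acyclic subgraph problem parameterized above the Poljak–Turzík bound. *FSTTCS*, 2012.
- **[CPPW13]** M. Cygan, M. Pilipczuk, M. Pilipczuk, J. O. Wojtaszczyk. On multiway cut parameterized above lower bounds. *ACM Trans. Comput. Theory* 5, 2013.
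- **[EM18]** M. Etscheid, M. Mnich. Linear kernels and linear-time algorithms for finding large cuts. *Algorithmica* 80, 2018.
- **[GKSY11]** G. Gutin, E. J. Kim, S. Szeider, A. Yeo. A probabilistic approach to problems parameterized above or below tight bounds. *J. Comput. Syst. Sci.* 77, 2011.
- **[IPZ01]** R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
- **[Kar72]** R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 1972.
- **[KKPW22]** E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlström. Directed flow-augmentation. *STOC*, 2022.
- **[KS26]** S. Khargeliia, D. Sagunov. Exploiting spanning trees for directed acyclicity. arXiv:2607.07705, 2026.
- **[LNRRS14]** D. Lokshtanov, N. S. Narayanaswamy, V. Raman, M. S. Ramanujan, S. Saurabh. Faster parameterized algorithms using linear programming. *ACM Trans. Algorithms* 11, 2014.
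- **[MPSS14]** M. Mnich, G. Philip, S. Saurabh, O. Suchý. Beyond Max-Cut: λ-extendible properties parameterized above the Poljak–Turzík bound. *J. Comput. Syst. Sci.* 80, 2014.
- **[Sch86]** A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
- **[TM77]** W. T. Trotter, J. I. Moore. The dimension of planar posets. *J. Combin. Theory Ser. B* 22, 1977.
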